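\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cEnd}{\mathcal{E}\!\mathit{nd}}
\newcommand{\cExt}{\mathcal{E}\!\mathit{xt}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
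\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coh}{coh}

\title{Ruled divisors and\\ non-commutative crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider 3-dimensional Gorenstein singularities having a crepant
resolution whose compact divisors carry compatible rulings. Under a
unimodularity condition on the fibers, we prove that a non-commutative
crepant resolution exists if and only if these divisors are rational.
Their number and Dynkin type are arbitrary, and no torus action or grading
is required.
\end{abstract}

\section{Introduction}

A \emph{non-commutative crepant resolution} (NCCR) of a normal Gorenstein
domain $R$ is an algebra $\End_R(M)$, with $M$ a non-zero reflexive module,
which is Cohen--Macaulay over $R$ and has finite global dimension
\cite{VdB2}. In dimension 3, an NCCR produces a crepant resolution with the
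same derived category \cite{BKR,VdB2}. A crepant resolution need not come
from an NCCR \cite{Dao}, and it is a basic problem to recognize from its
geometry when it does.

Van den Bergh showed that it always does when the fibers have dimension at
most one \cite{VdB1}. In the presence of compact exceptional divisors, the
main sources of NCCRs are quotient singularities, cones over del Pezzo
surfaces \cite{VdB2}, and toric singularities \cite{Bro,IU,SV}. Toda and
Uehara treat 2-dimensional fibers when there is a globally generated ample
line bundle $\cL$ with $H^2(\cL^{-1})=0$ \cite{TU}. Ishii, Nolla de Celis
and Ueda reach further singularities by constructing symmetric dimer
models, which give NCCRs of finite quotients of toric singularities
\cite{INU}.

In this paper, we study crepant resolutions which are composites of
\emph{two} morphisms of the kind considered by Van den Bergh. Let $R$ be the
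henselization of the local ring of a normal Gorenstein complex 3-fold at a
closed point $o$, and let $Y\to X=\Spec R$ be a projective crepant
resolution. A \emph{ruling} of $Y$ is a factorization
\[
 Y\xrightarrow{\ \pi\ }Z\xrightarrow{\ g\ }X
\]
into projective birational morphisms with fibers of dimension at most one,
where $Z$ is normal. The \emph{compact divisors} $D_1,\dots,D_r$, i.e., the
prime divisors over $o$, are then contracted by $\pi$ to curves of Du Val
singularities. Such geometries are used in string theory to construct
5-dimensional gauge theories \cite{IMS,JKKV}, and the quiver of an NCCR is
known there as a BPS quiver \cite{CDZ}.

Let $\widetilde D_i\to B_i\to Z$ be the Stein factorization of the map from
the normalization of $D_i$, and write $q\colon B=\bigsqcup_iB_i\to Z$. For
$x\in B_i$, let $f_x$ be the 1-cycle on $Y$ obtained by pushing forward the
fiber of $\widetilde D_i$ over $x$. We call the ruling \emph{unimodular} if
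\begin{itemize}
\item[(U1)] no $D_i$ contains two distinct intersecting components of the
fiber of $\pi$ over a general point of $\pi(D_i)$, and
\item[(U2)] for every closed point $z\in Z$, the cycles $f_x$ with $q(x)=z$
form part of a basis of the free abelian group on the curves in
$\pi^{-1}(z)$.
\end{itemize}
For example, a ruling is unimodular if the $D_i$ are smooth and no curve
contracted by $\pi$ lies on two of them, since every fiber of a smooth
ruled surface has a component of multiplicity one.

\begin{theorem}\label{th:main}
If $Y$ has a unimodular ruling, then the following are equivalent:
\begin{enumerate}
\item $R$ has a non-commutative crepant resolution.
\item $Y$ has a tilting complex.
\item All the compact divisors of $Y$ are rational.
\end{enumerate}
\end{theorem}

We prove this by flopping $Y$ until each $D_i$ is a $\bP^1$-bundle over
$B_i$. On such a model we obtain a vector bundle, and the construction is
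compatible with symmetries:

\begin{theorem}\label{th:sym}
Suppose that $Y$ has a ruling for which each $D_i$ is a $\bP^1$-bundle over
$B_i\cong\bP^1$. Let $H$ be a finite group acting faithfully and compatibly
on $Y$, $Z$ and $X$, and preserving a generator of $\omega_X$. Then $Y$ has
an $H$-equivariant tilting bundle $\cE$ with $\cO_Y$ as a direct summand,
and $\End(\cE)\rtimes H$ is a non-commutative crepant resolution of $X/H$.
\end{theorem}

These results do not solve the existence problem for all 3-dimensional
Gorenstein singularities. Some resolutions have no ruling, such as that of
$\frac13(1,1,1)$, and Example \ref{ex:sharp} shows that Theorem
\ref{th:main} fails without (U2). They complement the results on dimer
models rather than contain them.

The difficulty in composing two of Van den Bergh's constructions is that
the first produces a sheaf of algebras on $Z$, which can have cohomology
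along the compact singular curves. We remove this cohomology by studying
the sheaves on $Y$ killed by $\mathbf R\pi_*$. This category goes back to
\cite{Bri,VdB1} and is studied in \cite{BB}; see also \cite{Tom} for the
case of a local base. Our way of thinking of it, in terms of sheaves on
curves linked according to a Dynkin diagram, comes from Szendr\H{o}i's work
on ADE fibrations \cite{Sze}. NCCRs for ADE fibrations over the affine line,
where there is no compact divisor, are studied in \cite{QB}. We use
universal extensions as in \cite{VdB1,HP}. A different theorem on lifting
tilting bundles, for blow-ups along smooth centers, is proved in \cite{Bak}.

The contents of the paper are as follows. Section \ref{sc:prelim} collects
known facts. In Section \ref{sc:flops}, we reduce unimodular rulings to
$\bP^1$-bundles. In Section \ref{sc:lines}, we choose a line bundle on each
compact divisor, and these are used in Section \ref{sc:tilting} to construct
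the tilting bundle. Theorems \ref{th:main} and \ref{th:sym} are proved in
Section \ref{sc:NCCR}, and Section \ref{sc:examples} contains examples.

\section{Preliminaries}\label{sc:prelim}

\subsection{Rulings}

The schemes $Y$ and $Z$ come from varieties over an affine \'etale
neighborhood of $o$, which we call \emph{models}. Let $F\subset Y$ be the
reduced fiber over $o$. Both $X$ and $Z$ have canonical Gorenstein
singularities, so that $\mathbf R\pi_*\cO_Y=\cO_Z$ and $H^1(\cO_Z)=0$.

Coherent sheaves on $Z$ have no cohomology in degrees greater than one. In
particular, globally generated sheaves on $Z$ have no $H^1$. The curves in
$g^{-1}(o)$, which we call the \emph{compact curves} of $Z$, are therefore
smooth and rational. The same holds for the curves in the fibers of $\pi$.
A closed subscheme of $Z$ containing no compact curve is finite over $X$.

All crepant divisors over $Z$ appear on $Y$, so none is centered at a
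closed point. Hence $Z$ has compound Du Val singularities
\cite[Section 5.3]{KM}. Over a general point of a curve $\Gamma=\pi(D_i)$,
the fiber of $\pi$ is an ADE configuration of $(-2)$-curves in a
transversal surface. The monodromy acts on its Dynkin diagram, and the
orbits of vertices correspond to the compact divisors over $\Gamma$.

For a closed point $z\in Z$, put $Z_z=\Spec\cO^h_{Z,z}$ and
$Y_z=Y\times_ZZ_z$, and let $A_z$ be the free abelian group on the curves in
$\pi^{-1}(z)$. Taking degrees gives $\Pic Y_z\cong\Hom(A_z,\bZ)$
(cf.\ \cite[Section 3.4]{VdB1}). The same description holds for a partial
resolution of a henselian Du Val singularity.

\subsection{Tilting bundles in relative dimension one}

A \emph{tilting complex} on $Y$ is an object $\cE$ which generates
$D^b\coh Y$ as a thick subcategory and satisfies $\Ext^k(\cE,\cE)=0$ for
$k\ne0$. It gives an $R$-linear derived equivalence between $Y$ and
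$\End(\cE)$. Any two projective crepant resolutions of $X$ are connected by
flops \cite{Kol}, and hence are derived equivalent over $R$ \cite{Bri,VdB1}.

A coherent sheaf $N$ on $Y$ is \emph{null} if $\mathbf R\pi_*N=0$. Null
sheaves are closed under kernels, images, cokernels and extensions. A vector
bundle $\cP$ on $Y$ is \emph{admissible} if $\cP^\vee$ is $\pi$-generated,
$R^1\pi_*\cP=0$, and $\det\cP^\vee$ is $\pi$-ample. These conditions can be
checked on the schemes $Y_z$.

\begin{theorem}[{\cite[Sections 3.2, 3.3 and 3.5]{VdB1}}]\label{th:VdB}
Admissible bundles exist. If $\cP$ is admissible, then the following hold:
\begin{enumerate}
\item $\cO_Y\oplus\cP$ is a tilting bundle over every affine open subset of
$Z$.
\item The functor $\pi_*(\cP^\vee\otimes-)$ identifies null sheaves with
coherent modules over the quotient of $\pi_*\cEnd(\cP)$ by the ideal of maps
which factor, locally on $Z$, through a trivial bundle.
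\item The simple null sheaves are the $\cO_C(-1)$ for the curves $C$ in the
closed fibers of $\pi$.
\end{enumerate}
\end{theorem}

If $\cP$ is admissible and $G$ is a coherent sheaf with $R^1\pi_*G=0$, then
$R^1\pi_*(\cP^\vee\otimes G)=0$, since $\cP^\vee\otimes G$ is locally over
$Z$ a quotient of a sum of copies of $G$. Thus
\begin{equation}\label{eq:ext}
 \Ext^k(\cP,G)=H^k\bigl(Z,\pi_*(\cP^\vee\otimes G)\bigr),
\end{equation}
and this vanishes for $k\ge2$.

\section{Flops of unimodular rulings}\label{sc:flops}

\begin{proposition}\label{pr:flop}
Given a unimodular ruling, there is a sequence of flops over $Z$ after which
each compact divisor $D_i$ is a $\bP^1$-bundle over $B_i$.
\end{proposition}

The irreducible components of the pull-back of $\bigcup_iD_i$ to $Y_z$ are
indexed by the points $x\in q^{-1}(z)$, and we denote them by $D_x$.
Condition (U2) says that
\begin{equation}\label{eq:deg}
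 \Pic Y_z\to\bZ^{q^{-1}(z)},\qquad \cL\mapsto(\cL\cdot f_x)_x
\end{equation}
is surjective. Let $K_z$ be the kernel, which is zero for all but finitely
many $z$. A flop over $Z$ preserves smoothness \cite{Kol} and changes only
finitely many fibers of $\pi$. Since $\cL\cdot f_x$ can be computed on the
generic fiber of $D_x$, flops preserve the map \eqref{eq:deg}, and hence
unimodularity.

\begin{lemma}\label{lm:mmp}
After flops over $Z$, every component of every $f_x$ is an integral linear
combination of the $f_y$ with $q(y)=q(x)$.
\end{lemma}

\begin{proof}
An element of $K_z$ is a section, supported at $z$, of the sheaf
$R^2\pi_*\bZ$ on the complex curve $g^{-1}(o)$. It lifts to $H^2(F,\bZ)$ by
the Leray spectral sequence, because $R^1\pi_*\bZ=0$ and
$H^3(g^{-1}(o),\bZ)=0$. The map $\Pic Y\to H^2(F,\bZ)$ is surjective. Indeed,
since $X$ has rational singularities, the exponential sequence realizes each
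class by an analytic line bundle near $F$. One then applies GAGA,
Grothendieck's existence theorem and Artin approximation \cite{Art}. Thus
every element of $K_z$ comes from a line bundle on $Y$ of degree zero on all
the $f_x$, $x\in B$.

Pass to a model with trivial canonical bundle on which such lifts are
defined for bases of all the $K_z$. Let $V\subset N^1(Y/Z)_\bR$ be the
subspace of classes of degree zero on all the $f_x$. Then
$V\to K_z\otimes\bR$ is surjective for every $z$. By adding a linear
combination of the $D_i$ to an ample class, we obtain $\theta\in V$ which is
positive on the components of the general fibers of all the other
$\pi$-exceptional divisors. We perturb $\theta$ in $V$ so that, for every
$z$, its image lies on no rational hyperplane of $K_z\otimes\bR$.

Represent $\theta$ by an effective $\bR$-divisor $\Theta$, and run a minimal
model program with scaling for $(Y,\epsilon\Theta)$ over $Z$, where
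$\epsilon>0$ is small \cite{BCHM}. A divisorial contraction would contract a
component of the general fiber of an exceptional divisor, on which $\theta$
is non-negative. Hence all the steps are flops, and we may assume that
$\theta$ is $\pi$-nef. A component $C$ of $f_x$ now satisfies
$\theta\cdot C=0$, and so it annihilates $K_z$ for $z=q(x)$. It is therefore
a rational combination of the $f_y$ with $q(y)=z$, and the coefficients are
integers by (U2).
\end{proof}

We assume the conclusion of Lemma \ref{lm:mmp} for the rest of this section.
Fix $z\in q(B)$, and let $T=\{t=0\}\subset Z_z$ be a general hyperplane
section through $z$. It has a Du Val singularity, and $S=\pi^{-1}(T)$ is a
normal crepant partial resolution of $T$ \cite[(1.14)]{Rei}. Let $(\ ,\ )$
be the negative of the $\bQ$-valued intersection form of $S$. It is positive
definite on $A_z$. The function $t$ restricts to a local parameter on each
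compact curve through $z$, so that
\[
 D_x|_S=e_xf_x,
\]
where $e_x$ is the ramification index at $x$ of $B_i\to\pi(D_i)$.

Let $Q$ be the orthogonal sum of the ADE root lattices attached to the
compact singular curves through $z$. The local monodromy acts on $Q$ by
diagram automorphisms. Its orbits $O_x$ of simple roots are indexed by
$x\in q^{-1}(z)$, and by (U1) the orbit $O_x$ consists of $e_x$ mutually
orthogonal roots. For $\beta\in O_y$ we have
$D_x\cdot f_y=-\sum_{\alpha\in O_x}(\alpha,\beta)$. Hence
\begin{equation}\label{eq:iso}
 f_x\mapsto\frac1{e_x}\sum_{\alpha\in O_x}\alpha
\end{equation}
is an isometric embedding of $\bigoplus_x\bZ f_x$ into $Q\otimes\bQ$. In
particular $(f_x,f_x)=2/e_x$ with $e_x\le3$. The $f_x$ are the simple roots
of a root system with one irreducible summand for each compact singular
curve through $z$. This summand is of type ADE if the monodromy is trivial,
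of type $B_n$, $C_n$ or $F_4$ if it has order 2, and of type $G_2$ if it has
order 3.

\begin{lemma}\label{lm:irr}
Every $f_x$ is an irreducible curve with multiplicity one.
\end{lemma}

\begin{proof}
Let $C$ be a component of $f_x$ and write $C=\sum_yc_yf_y$ in $A_z$, with
$c_y\in\bZ$. We will show that the $c_y$ are all non-negative or all
non-positive. Since the $f_y$ are non-zero effective cycles, this gives
$C=f_y$ for some $y$. The lemma then follows from the linear independence of
the $f_y$.

On the minimal resolution of $S$, the pull-back of $C$ is the projection of
a simple root to the orthogonal complement of the roots contracted in $S$.
Thus $(C,C)\le3/2$ if $C$ contains a singular point of $S$, and $(C,C)=2$
otherwise.

Suppose first that $(C,C)\le3/2$. The Dynkin diagram of the singularities on
a deformation of $T$ is a subdiagram of that of $T$ \cite{Slo}. It has at
most one trivalent vertex, so at most one summand is of type $G_2$. The
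minimal norm in the root lattice of a summand is $2$, $1$ or $2/3$, according
as the monodromy has order $1$, $2$ or $3$. Since $1+2/3>3/2$, the vector $C$
lies in a single summand. In each of these lattices, the non-zero vectors of
norm at most $3/2$ are short roots. Hence $C$ is a root, and the claim
follows.

Suppose next that $(C,C)=2$, so that $C$ is a Cartier divisor on $S$. The
$\bQ$-divisor $\Delta=\sum_y(c_y/e_y)D_y$ restricts to $C$ on $S$, and so has
integral degree on every curve over $z$. Let $\cL$ be the line bundle on
$Y_z$ with these degrees. Then $\cL^{6}\cong\cO(6\Delta)$ and
$\cL|_S\cong\cO_S(C)$. The reflexive hull $M$ of $\pi_*\cL$ has finite order
in the class group of $Z_z$, and is therefore Cohen--Macaulay
\cite[Corollary 5.25]{KM}. Thus $M/tM$ is reflexive on $T$. It is trivial on
$T\setminus\{z\}$ and hence on $T$, so $M$ is free by Nakayama's lemma. It
follows that $\cL\cong\cO(E)$ for an integral exceptional divisor $E$. The
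negativity lemma \cite[Lemma 3.39]{KM} gives $\Delta=E$. Hence all the
$c_y/e_y$ are integers, and \eqref{eq:iso} sends $C$ to a vector of norm 2 in
$Q$. This is a root of $Q$, which again proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:flop}]
By Lemma \ref{lm:irr}, each fiber of the normal surface $\widetilde D_i$ over
$B_i$ is integral. It maps birationally, and hence isomorphically, to the
smooth rational curve $C=f_x$. Thus $\widetilde D_i$ is a $\bP^1$-bundle, and
we obtain an injective morphism from $B_i$ to the Hilbert scheme of a model
of $Y$. It remains to show that $\widetilde D_i\to Y$ is a closed embedding.

Contract $C$ in $S$ to a Du Val point. In the root system of this point, let
$\varpi$ be the fundamental weight attached to $C$, and let $\vartheta$ be the
highest root. We have $(\varpi,\varpi)=1/(C,C)=e_x/2\le3/2$. The multiplicity
$(\varpi,\vartheta)$ of $C$ in the fundamental cycle is at most $\sqrt3$ by
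the Cauchy--Schwarz inequality, and so it is one. Hence some function on a
neighborhood of $C$ in $S$ vanishes to order one along $C$. It gives a
section of the last term of the exact sequence
\[
 0\to\cO_C\xrightarrow{\ dt\ }N_{C/Y}^\vee\to I_{C/S}/I_{C/S}^2\to0,
\]
which lifts since $H^1(\cO_C)=0$. Thus $N_{C/Y}^\vee$ is generically generated
by global sections. It has degree 2, so that $N_{C/Y}$ is
$\cO(-1)^{\oplus2}$ or $\cO\oplus\cO(-2)$.

Since $C$ moves, the second case holds and the Hilbert scheme is a smooth
curve at $[C]$. The injective map from $B_i$ to it is then \'etale. The
resulting normal vector field along $C$ vanishes nowhere, so that
$\widetilde D_i\to Y$ is an immersion. Finally, suppose that $f_x$ meets $f_y$
for distinct points $x,y\in B_i$. Since $f_y\not\subset D_x$, we have
$D_x\cdot f_y>0$, which contradicts (U1). Hence the immersion is injective.
\end{proof}

\section{Line bundles on compact divisors}\label{sc:lines}

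In this section and the next, we work under the assumptions of Theorem
\ref{th:sym}, and write $p_i\colon D_i\to B_i\cong\bP^1$ for the projections.
For a sheaf $L$ on $D_i$, put $L(a)=L\otimes p_i^*\cO(a)$.

By adjunction, $D_i$ has degree $-2$ on its own fibers. It has non-negative
degree on the fibers of $D_j$ for $j\ne i$, since a general one is not
contained in $D_i$. Hence the scheme $C_{ij}=D_i\cap D_j$ contains no fiber.
In particular, it is empty unless $\pi(D_i)=\pi(D_j)$.

\begin{lemma}\label{lm:L}
Every non-empty $C_{ij}$ is a smooth rational curve. There are line bundles
$L_i$ on $D_i$, of degree $-1$ on the fibers, such that
\begin{equation}\label{eq:norm}
 d_{ij}:=\deg\bigl(\cO_Y(D_i)\otimes L_i^{-1}\otimes L_j\bigr)\big|_{C_{ij}}=-1
\end{equation}
whenever $i\neq j$ and $C_{ij}\ne\emptyset$. They can be chosen so that their
isomorphism classes are permuted by $H$.
\end{lemma}

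\begin{proof}
Fix a compact singular curve $\Gamma$. The fibers of each $p_i$ are disjoint,
so the monodromy reverses no edge of the Dynkin diagram of $\Gamma$. It
therefore fixes a vertex, which we take as the root of this tree. The
monodromy preserves the parent relation, and the quotient graph is a rooted
tree whose vertices are the compact divisors over $\Gamma$.

Two of these divisors meet only if one of them, say $D_i$, is the parent of
the other, $D_j$. Since a vertex has only one parent, $C_{ij}$ is then an
effective divisor on $D_j$ of degree one on the fibers. It contains no fiber,
so it is a section of $p_j$. Adjunction gives
\[
 d_{ij}+d_{ji}=(D_i+D_j)\cdot C_{ij}=-2
\]
for any choice of the line bundles. Replacing $L_j$ by $L_j(1)$ increases
$d_{ij}$ by one. Hence each choice of the line bundle at the root extends
uniquely to a solution of \eqref{eq:norm} over $\Gamma$.

The base of the divisor at the root is $\Gamma$ itself, so these solutions
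form a torsor under $\Pic\Gamma\cong\bZ$. The stabilizer of $\Gamma$ in $H$
acts on this torsor by translations, and hence trivially. We choose a
solution over one curve in each $H$-orbit and transport it to the others.
\end{proof}

We fix such line bundles. Since $B_i\to Z$ is finite, the null
$\cO_{D_i}$-modules are those killed by $\mathbf Rp_{i*}$. These are the
sheaves $L_i\otimes p_i^*V$ with $V\in\coh B_i$. In particular, every non-zero
null subsheaf of $L_i(a)$ is isomorphic to $L_i(b)$ for some $b\le a$, with
$b<a$ if it is proper.

\begin{lemma}\label{lm:ext}
\begin{enumerate}
\item If $i\ne j$ and $a\ge0$, then $\Ext^1_Y(L_i(a),L_j(-1))=0$.
\item Every extension on $Y$ of $L_i(a)$ by $L_i(b)$ is of the form
$L_i\otimes p_i^*V$, where $V$ is a vector bundle of rank $2$ and degree $a+b$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, the only non-zero local Ext sheaf is
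\[
 \cExt^1(L_i(a),L_j(-1))
 =\bigl(\cO_Y(D_i)\otimes L_i(a)^{-1}\otimes L_j(-1)\bigr)\big|_{C_{ij}},
\]
which has negative degree by \eqref{eq:norm}. In the second case, we use the
exact sequence
\[
 0\to H^1(B_i,\cO(b-a))\to\Ext^1_Y(L_i(a),L_i(b))
 \to H^0\bigl(D_i,\cO_{D_i}(D_i)(b-a)\bigr).
\]
The last term vanishes, since $D_i$ is negative on its fibers.
\end{proof}

\section{Construction of tilting bundles}\label{sc:tilting}

Let $\cO_Z(1)$ be a globally generated $H$-equivariant ample line bundle. For
a vector bundle $\cP$ on $Y$, write
$\cP\langle k\rangle=\cP\otimes\pi^*\cO_Z(k)$. If $\cP$ is admissible, then
$\cP^\vee\otimes L_i$ has no $H^1$ on the fibers of $p_i$. Hence
\[
 W_i(\cP)=p_{i*}(\cP^\vee\otimes L_i)
\]
is a vector bundle on $B_i$ with fiber $W_x=\Hom(\cP,\cO_{f_x}(-1))$ at $x$,
and
\begin{equation}\label{eq:W}
 \Ext^k(\cP,L_i(a))=H^k\bigl(B_i,W_i(\cP)\otimes\cO(a)\bigr).
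\end{equation}

\begin{definition}
An admissible bundle $\cP$ is \emph{balanced} if all the $W_i(\cP)$ are
trivial bundles.
\end{definition}

The construction has three steps:
\begin{enumerate}
\item Make an admissible bundle balanced by elementary transformations.
\item Prove a vanishing theorem for extensions of balanced bundles by null
sheaves.
\item Remove the remaining extension groups by two universal extensions.
\end{enumerate}

\subsection{Elementary transformations}

\begin{lemma}\label{lm:balanced}
There is an $H$-equivariant balanced bundle.
\end{lemma}

\begin{proof}
Take an admissible bundle $\cP$. After replacing it by $\cP\langle k\rangle$
with $k\gg0$, each $W_i(\cP)$ is a sum of line bundles of non-positive degree.
We show that the degree of any one of these summands can be raised by one
without changing the others.

Suppose that the summand belongs to $W_i(\cP)$. A general very ample divisor
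on $Z$ meets the compact curves transversally, at points over which $q$ is
unramified. It is finite over $X$, and so it is a disjoint union of spectra of
henselian local rings. Let $T$ be a component whose closed point $z$ lies on
$\pi(D_i)$. Then $T$ is a Cartier divisor both in $Z$ and in $Z_z$. Its equation
$t$ in $Z_z$ is a local parameter of $B$ at each point over $z$.

Choose $x\in B_i$ over $z$, and let $\ell\subset W_x$ be the fiber of the given
summand. By Theorem \ref{th:VdB}, the $W_y$ with $q(y)=z$ are pairwise
non-isomorphic simple modules over $\End(\cP|_{Y_z})$. This algebra is finite
over a henselian local ring, so idempotents lift from its quotients. It
therefore contains an idempotent which acts on $W_x$ as a projection to $\ell$
and on the other $W_y$ as zero. Let $\cP|_{Y_z}=\cP_1\oplus\cP_2$ be the
decomposition into its image and kernel, and put
\[
 \cP'=\ker\bigl(\cP\to\cP_1|_{\pi^{-1}(T)}\bigr).
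\]
This sheaf agrees with $\cP$ away from $\pi^{-1}(T)$, and
$\cP'|_{Y_z}=t\cP_1\oplus\cP_2\cong\cP|_{Y_z}$. Hence it is admissible. We have
$W_j(\cP')=W_j(\cP)$ for $j\ne i$, while $W_i(\cP')$ is obtained from $W_i(\cP)$
by allowing a simple pole at $x$ in the direction $\ell$. This is the required
operation.

By repeating it, we obtain a balanced bundle $\cP$. The equivariant bundle
$\bigoplus_{h\in H}h^*\cP$ is also balanced, because $H$ permutes the $L_i$.
\end{proof}

\subsection{A vanishing theorem}

\begin{proposition}\label{pr:vanish}
Let $\cP$ be a balanced bundle, and let $N$ be a null sheaf such that
\begin{equation}\label{eq:pos}
 \Hom(N,L_j(-1))=0\quad\text{for all }j.
\end{equation}
Then $\Ext^1(\cP,N)=0$.
\end{proposition}

\begin{proof}
If $\pi(\Supp N)$ contains no compact curve, then it is affine, and the
assertion follows from \eqref{eq:ext}. In general, we use induction on the sum
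of the lengths of $N$ at the generic points of the $D_i$.

Suppose that $\pi(\Supp N)$ contains a compact curve $\Gamma$. By Theorem
\ref{th:VdB}, over each closed point of $\Gamma$ there is a curve $C$ such that
$\cO_C(-1)$ is a quotient of $N$. For some $i$, infinitely many of these curves
are fibers of $p_i$, so that $R^1p_{i*}(N\otimes L_i)$ has positive rank. This
sheaf has a non-zero map to a line bundle on $B_i$, and relative duality for
$p_i$ gives a non-zero map $N\to L_i(a)$ for some $a$.

By \eqref{eq:pos}, any such $a$ is non-negative. Take the smallest one. The
image of the map is a null subsheaf of $L_i(a)$, so minimality gives an exact
sequence of null sheaves
\[
 0\to N'\to N\to L_i(a)\to0.
\]
We claim that $N'$ satisfies \eqref{eq:pos}. For $j\ne i$, this follows from
Lemma \ref{lm:ext}(1). A non-zero map $N'\to L_i(-1)$ would have image $L_i(b)$
with $b<0$. By pushing out, we would obtain a quotient of $N$ which is an
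extension of $L_i(a)$ by $L_i(b)$. By Lemma \ref{lm:ext}(2), it is
$L_i\otimes p_i^*V$ with $V$ of rank 2 and degree less than $2a$. Then $V$ has a
line bundle summand of degree less than $a$, contrary to the choice of $a$.
This proves the claim.

Now $\Ext^1(\cP,N')=0$ by induction, and $\Ext^1(\cP,L_i(a))=0$ by
\eqref{eq:W}.
\end{proof}

\subsection{Universal extensions}

For equivariant bundles $U$ and $V$, choose a finite-dimensional $H$-stable
subspace $E\subset\Ext^1(V,U)$ which generates it over $R$. The associated
equivariant extension
\[
 0\to E^\vee\otimes U\to V'\to V\to0
\]
is called a \emph{universal extension} of $V$ by $U$. If $\Ext^1(U,U)=0$, then
$\Ext^1(V',U)=0$.

\begin{lemma}\label{lm:Q}
There is an $H$-equivariant admissible bundle $\cQ$ with $\cO_Y$ as a direct
summand and with $\Ext^1(\cQ,\cQ)=0$.
\end{lemma}

\begin{proof}
Take $\cP$ as in Lemma \ref{lm:balanced}. Tensoring $\cP$ and all the $L_i$ with
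$\pi^*\cO_Z(k)$ changes neither \eqref{eq:norm} nor the $W_i(\cP)$. We may
therefore assume that $\pi_*\cP$ is globally generated.

Next, replace $\cP$ by its universal extension by $\cO_Y$. The extension splits
locally over $Z$, since $R^1\pi_*\cP^\vee=0$, so the new bundle is admissible.
It is balanced since $\mathbf Rp_{i*}L_i=0$, and its direct image is globally
generated since $H^1(\cO_Z)=0$. We now have
\[
 \Ext^1(\cO_Y,\cP)=\Ext^1(\cP,\cO_Y)=0,
\]
and it suffices to show that $\Ext^1(\cP,\cP)=0$.

Choose a surjection $\cO_Z^n\to\pi_*\cP$. Let $K$, $I$ and $N$ be the kernel,
image and cokernel of the induced map $\cO_Y^n\to\cP$. Then $\pi_*I=\pi_*\cP$
and $R^1\pi_*I=0$. It follows that $N$ is null and that $R^1\pi_*K=0$. By
\eqref{eq:ext} we have $\Ext^2(\cP,K)=0$, and hence $\Ext^1(\cP,I)=0$. On the
other hand, \eqref{eq:W} gives
\[
 \Hom(N,L_j(-1))\subset\Hom(\cP,L_j(-1))=0.
\]
Thus $\Ext^1(\cP,N)=0$ by Proposition \ref{pr:vanish}. This shows that
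$\Ext^1(\cP,\cP)=0$, and we put $\cQ=\cO_Y\oplus\cP$.
\end{proof}

\begin{proposition}\label{pr:tilting}
Let $\cQ'$ be a universal extension of $\cQ\langle1\rangle$ by $\cQ$. Then
$\cE=\cQ\oplus\cQ'$ is a tilting bundle on $Y$.
\end{proposition}

\begin{proof}
By \eqref{eq:ext}, there are no extensions of degree at least two among $\cQ$
and $\cQ\langle1\rangle$, and the sheaf $\mathcal A=\pi_*\cEnd(\cQ)$ has no $H^1$.
Since $\mathcal A\otimes\cO_Z(1)$ is a quotient of a sum of copies of
$\mathcal A$, we also have $\Ext^1(\cQ,\cQ\langle1\rangle)=0$. Hence
$\Ext^1(\cQ,\cQ')=\Ext^1(\cQ',\cQ\langle1\rangle)=0$. Together with
$\Ext^1(\cQ',\cQ)=0$, this gives $\Ext^k(\cE,\cE)=0$ for all $k>0$.

The thick subcategory generated by $\cO_Z$ and $\cO_Z(1)$ contains $\cO_Z(-k)$
for all $k\ge0$, by the proof of \cite[Lemma 3.2.2]{VdB1}. The one generated by
$\cE$ therefore contains all the $\cQ\langle-k\rangle$. If a complex $G$ of
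quasi-coherent sheaves is right orthogonal to them, then
$\mathbf R\pi_*(\cQ^\vee\otimes G)=0$, and $G=0$ by Theorem \ref{th:VdB}(1). Thus
$\cE$ is a compact generator, and so it generates $D^b\coh Y$.
\end{proof}

\section{Non-commutative crepant resolutions}\label{sc:NCCR}

\begin{proof}[Proof of Theorem \ref{th:sym}]
Let $\cE$ be the bundle in Proposition \ref{pr:tilting}, and put $M=H^0(\cE)$ and
$\Lambda=\End(\cE)$. The bundle $\cEnd(\cE)$ is self-dual and has no higher
cohomology. Since $Y\to X$ is crepant, Grothendieck duality gives
$\mathbf R\!\Hom_R(\Lambda,R)\cong\Lambda$. Hence $\Lambda$ and its direct summand
$M$ are Cohen--Macaulay. Since $\Lambda$ is derived equivalent to the regular
scheme $Y$, its finitely many simple modules have finite projective dimension.
So it has finite global dimension, and the same holds for $\Lambda\rtimes H$.

The rest follows the argument for crossed products in \cite{INU}. As $H$
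preserves a volume form, it acts freely in codimension one, and $R^H$ is
Gorenstein. Both $M$ and $\Lambda\rtimes H$ are Cohen--Macaulay over $R^H$. The
natural map
\[
 \Lambda\rtimes H\to\End_{R^H}(M)
\]
is an isomorphism, by Galois descent, over the locus where the action is free
and $Y\to X$ is an isomorphism. The complement of this locus has codimension at
least two. Both sides are reflexive, so the map is an isomorphism.
\end{proof}

The following necessary condition does not require a ruling.

\begin{lemma}\label{lm:K}
If $R$ has an NCCR or $Y$ has a tilting complex, then $K_0(\coh F)$ is a free
abelian group of finite rank.
\end{lemma}

\begin{proof}
If $R$ has an NCCR, then it has one given by a module with a free summand
\cite[Section 5]{IW}. This extends to an NCCR on an \'etale neighborhood of $o$.
By \cite[Theorem 6.3.1]{VdB2}, it is derived equivalent to a projective crepant
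resolution, and hence to $Y$. In both cases, then, $Y$ is derived equivalent over
$R$ to a module-finite $R$-algebra $\Lambda$. By restricting to objects supported
over $o$ and using d\'evissage, we identify $K_0(\coh F)$ with the free abelian
group on the simple $\Lambda$-modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The surface $D_i$ is birational to $\bP^1\times B_i$. If (3) holds, then every
$B_i$ is rational. After the flops in Proposition \ref{pr:flop}, Theorem
\ref{th:sym} applies with $H=\{1\}$. This gives (1), and also (2), since flops
induce derived equivalences.

Conversely, suppose that some $B_i$ has positive genus. Choose a non-empty open
subset $U\subset F$ isomorphic to an open subset of $\bP^1\times B_i$. The group
$\Pic U$ is uncountable, since it is the quotient of $\bZ\oplus\Pic B_i$ by a
finitely generated subgroup. Restriction and the determinant give a surjection
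$K_0(\coh F)\to\Pic U$. By Lemma \ref{lm:K}, neither (1) nor (2) holds.
\end{proof}

\section{Examples}\label{sc:examples}

In the first two examples, $Z$ comes from a hypersurface with trivial canonical
bundle in a sum of three negative line bundles on $\bP^1$. The base has
coordinates $(s:t)$ and the fibers have coordinates $(u,v,w)$. The hypersurface is
singular exactly along the zero section $\Gamma$, and contracting $\Gamma$ gives an
isolated Gorenstein singularity $X$.

\begin{example}
Let $0\le m<n$, and let $c(s,t)$ be a form of degree $2m$ such that $st\,c$ has no
multiple factor. Consider
\[
 \{w^2=st\,u^2+c(s,t)\,v^{2n}\}\subset\cO(m-n-1)\oplus\cO(-1)\oplus\cO(m-n).
\]
Blowing up the singular curve gives a variety whose singularities have the same
local equation, with $n-1$ in place of $n$. After $n$ blow-ups we obtain a crepant
resolution. Its first $n-1$ compact divisors are $\bP^1$-bundles over the conic
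$\{w^2=st\}$. The last is the smooth conic bundle $\{w^2=st\,u^2+c\,v^2\}$, which has
$2m+2$ reducible fibers. No two of these divisors share a component of a fiber, so
the ruling is unimodular, and $X$ has an NCCR.
\end{example}

\begin{example}
Let $k\in\{1,2\}$, and let $\Phi(s,t;u,v)$ define a smooth curve $C$ of bidegree
$(k,3)$ in $\bP^1\times\bP^1$. Consider
\[
 \{w^2=\Phi(s,t;u,v)\}\subset\cO(k-4)^{\oplus2}\oplus\cO(2k-6),
\]
which has generic transversal type $D_4$ along $\Gamma$. Its blow-up along $\Gamma$
has reduced exceptional divisor $\bP^1\times\bP^1$ and local equation
$w^2=v\,\Phi(s,t;u,1)$. Thus it has $A_1$-singularities along $C$, and one more
blow-up resolves it. The compact divisors are $\bP^1$-bundles over $\Gamma$ and over
$C$, and $C$ has genus $2k-2$. Hence $X$ has an NCCR for $k=1$ and has none for
$k=2$.
\end{example}

\begin{example}\label{ex:sharp}
Let $X$ be the germ at the origin of
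\[
 \{x_0^2-x_1x_2+c_1=x_0^2-x_3x_4+c_2=0\}\subset\bC^5,
\]
where $c_1$ and $c_2$ are general cubic forms. The blow-up $Y$ of the origin is a
crepant resolution. Its exceptional divisor is the quartic del Pezzo surface
$D=(\bP^1\times\bP^1)/\{\pm1\}$ with four nodes. A projection $D\to\bP^1$ has two
double fibers $2\ell_1$ and $2\ell_2$. The line bundle defining it extends to $Y$,
since $H^2(\cO_D(k))=0$ for $k\ge1$. By the base point free theorem, it gives a
ruling of $Y$. This ruling satisfies (U1) but not (U2).

Put $\xi=[\cO_{\ell_1}]-[\cO_{\ell_2}]\in K_0(\coh D)$. Then $2\xi$ is the class of a
0-cycle of degree zero, and hence vanishes. On the other hand, $\ell_1-\ell_2$ is not
a principal divisor, since a function with this divisor would come from the base
and have even order along $\ell_1$. Thus $\xi$ has order two. By Lemma \ref{lm:K},
$X$ has no NCCR, although $D$ is rational.
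\end{example}

\end{document}
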